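\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\ee}{\mathrm e}
\newcommand{\row}[1]{\langle #1\rangle}

\title{Fuglede's conjecture fails for contractible planar sets\\ close in measure to a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuglede's conjecture is true for convex bodies, and Zhang has shown that it is false for general planar sets. We prove that both directions fail for compact contractible unions of squares in the plane. The examples can be chosen inside a fixed rectangle and arbitrarily close in measure to the unit square. In contrast, we prove that a measurable spectral set lying between two nearly equal concentric squares tiles by a lattice. Together with a theorem of Kolountzakis and \L aba, this establishes the conjecture for all sets lying between two such squares.
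\end{abstract}

\section{Introduction}

Write $\ee(t)=e^{2\pi it}$. A bounded measurable set $\Omega\subset\R^d$ of positive measure is \emph{spectral} if $L^2(\Omega)$ has an orthogonal basis $\{\ee(\lambda\cdot x):\lambda\in\Lambda\}$, and then $\Lambda$ is a \emph{spectrum} of $\Omega$. It is a \emph{tile} if some family of its translates covers almost every point exactly once. Fuglede \cite{F74} conjectured that the two properties are equivalent. He proved that $\Omega$ tiles by a lattice if and only if the dual lattice is a spectrum.

Tao \cite{T04} disproved the conjecture in dimension five. The papers \cite{M05,KM06,KMH,FR06,FMM06} brought both directions down to dimension three, and Zhang \cite{Z26} recently reached dimension two. For convex bodies the conjecture is true, by Iosevich, Katz and Tao \cite{IKT03} in the plane and by Lev and Matolcsi \cite{LM22} in general.

Two relaxations of convexity have been studied. The first is connectedness. Greenfeld and Kolountzakis \cite{GK} joined the components of known counterexamples by bridges running through additional dimensions. They obtained connected open spectral sets that do not tile for $d\ge5$, and connected open non-spectral tiles for sufficiently large $d$. The second is proximity to a convex tile. Kolountzakis and \L aba \cite{KL04} proved the conjecture for sets close to an interval. In the plane they proved one direction: a tile lying between two nearly equal concentric squares tiles by a lattice, and is therefore spectral.

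We treat both relaxations in the plane. Let $Q=[-\frac12,\frac12]^2$.

\begin{theorem}\label{thm:fail}
For every $\varepsilon>0$ there are compact contractible sets $\Omega_-,\Omega_+\subset[-1,1]\times[-13,13]$, each a finite union of closed squares of a grid, such that
\[
 |\Omega_\pm\triangle Q|<\varepsilon,
\]
$\Omega_-$ is a tile that is not spectral, and $\Omega_+$ is a spectral set that is not a tile.
\end{theorem}

Connected subsets of $\R$ are intervals. Hence two is the least dimension in which either direction fails for a connected set that is the closure of its interior. Closeness in measure cannot be replaced by closeness in the sense of inclusion.

\begin{theorem}\label{thm:hold}
There is $\varepsilon_0>0$ such that, for every measurable set $\Omega$ with
\[
 (1-\varepsilon_0)Q\subseteq\Omega\subseteq(1+\varepsilon_0)Q,
\]
the following are equivalent: $\Omega$ is spectral; $\Omega$ is a tile; $\Omega$ tiles by a lattice.
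\end{theorem}

The new part of Theorem~\ref{thm:hold} is that spectrality implies lattice tiling. In Theorem~\ref{thm:fail}, some squares meet only at corners and the interiors of $\Omega_\pm$ are disconnected. We do not settle the conjecture for connected \emph{open} planar sets, or in dimension one.

The arithmetic input for Theorem~\ref{thm:fail} consists of Zhang's two triples of subsets of $\Z_{12}^2$. The idea of combining several sets into a single counterexample comes from \cite{KM06,FMM06,Z26}. Our contribution is a way of combining them that alters a long rectangle in boundedly many cells and keeps it contractible. Two small notches, like the jigsaw bumps used to make tilings rigid (see, for example, \cite{GT24}), recover the finite problem from any tiling and also from any spectrum.

Section~\ref{sec:pre} lists the results we quote and proves a lemma about notches. Theorem~\ref{thm:fail} is proved in Section~\ref{sec:fail}, and Theorem~\ref{thm:hold} in Section~\ref{sec:hold}.

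\section{Preliminaries}\label{sec:pre}

Let $A$ be a finite subset of $\Z^2$ or of a finite Abelian group. A \emph{spectrum} of $A$ is a set of $|A|$ characters that are pairwise orthogonal on $A$. The resulting character matrix is square, so its rows are orthogonal if and only if its columns are. A \emph{tiling complement} of $A$ is a set $T$ such that the translates $A+t$, $t\in T$, partition the group. If they are merely disjoint, we say that $A$ \emph{packs} with $T$. The standard basis vectors are $e_1,e_2$.

The first quoted result is \cite[Proposition~2.1(iii)]{Z26}. Its spectral half is \cite[Theorem~4.2]{KM06}.

\begin{proposition}\label{prop:thick}
A nonempty finite set $F\subset\Z^2$ tiles $\Z^2$ if and only if $F+[0,1]^2$ tiles $\R^2$. It is spectral in $\Z^2$ if and only if $F+[0,1]^2$ is spectral in $\R^2$.
\end{proposition}

The second is \cite[Lemmas~3.2 and~4.2, Propositions~3.3 and~4.3]{Z26}, with the coordinates interchanged in part (ii).

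\begin{proposition}[Zhang]\label{prop:seeds}
In $\Z_{12}^2$, let $B_0=\Z_{12}\times\{0\}$.
\begin{enumerate}
\item[\textup{(i)}] The sets $B_0$, $B_1=\{(x,-x):x\in\Z_{12}\}$ and
\[
 B_2=\{(3c+4a,\,4a+6b):a\in\{0,1,2\},\ b,c\in\{0,1\}\}
\]
have a common tiling complement but no common spectrum.
\item[\textup{(ii)}] The sets $B_0$, $B_1=\{(x,x):x\in\Z_{12}\}$ and
\[
 B_2=\{(2a+2b,\,4a+b):0\le a<6,\ b\in\{0,1\}\}
\]
have a common spectrum but no common tiling complement.
\end{enumerate}
\end{proposition}

None of these sets contains two points differing by $(0,1)$. Indeed, two points of $B_2$ with the same first coordinate differ by $(0,6)$ in (i) and by $\pm(0,3)$ in (ii).

For Theorem~\ref{thm:hold} we need two facts about the square.

\begin{proposition}[Jorgensen--Pedersen \cite{JP99}]\label{prop:JP}
Up to interchanging the coordinates, every spectrum of $Q$ containing $0$ has the form $\{(j,k+\theta_j):j,k\in\Z\}$, with $\theta_j\in\R$ and $\theta_0=0$.
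\end{proposition}

\begin{proposition}[Kolountzakis--\L aba \cite{KL04}]\label{prop:KL}
There is $\varepsilon>0$ such that every measurable tile $E$ with $[0,1]^2\subseteq E\subseteq[-\varepsilon,1+\varepsilon]^2$ tiles by a lattice.
\end{proposition}

\subsection{A notch-filling principle}

Let $F\subset\Z^2$ be finite. A \emph{run} is a maximal horizontal interval of consecutive points of $F$. A \emph{notch} is a horizontal interval disjoint from $F$ whose left and right neighbours both belong to $F$. The \emph{length} of an interval is its number of points. The next lemma concerns weak tilings in the sense of \cite{LM22}.

\begin{lemma}\label{lem:notch}
Suppose that every run of $F$ has length at least $2$, and that $w:\Z^2\to[0,\infty)$ satisfies
\begin{equation}\label{eq:weak}
 w(0)=1,\qquad w*\one_F=1.
\end{equation}
Let $y$ be the left end of a notch of length $\ell\in\{2,3\}$. If $x\in F$ and $w(y-x)>0$, then $x$ is the left end of a run of length $\ell$.
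\end{lemma}

\begin{proof}
Give every run of $F+v$ the weight $w(v)$. By \eqref{eq:weak}, each point is covered with total weight one, and $F+v$ is disjoint from $F$ whenever $v\ne0$ and $w(v)>0$. So a run of positive weight that meets the notch lies inside it. This proves the case $\ell=2$.

For $\ell=3$, let $\alpha,\beta,\gamma$ be the total weights of the runs that occupy the whole notch, its first two points, and its last two points, respectively. Then
\[
 \alpha+\beta=\alpha+\beta+\gamma=\alpha+\gamma=1,
\]
so $\beta=\gamma=0$.
\end{proof}

\section{Contractible counterexamples in both directions}\label{sec:fail}

Theorem~\ref{thm:fail} follows from a general transference statement.

\begin{theorem}\label{thm:transfer}
Let $G=\Z_n\times\Z_m$ with $n,m\ge2$. Let $B_0=\Z_n\times\{0\}$, and let $B_1,\dots,B_r$ be $n$-point subsets of $G$, none containing two points that differ by $(0,1)$. Put
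\[
 q_0=17+4r+4(2m+1)(r+1).
\]
For every integer $q\ge q_0+4$ there is a set $F\subset\Z^2$ of $2nq$ points with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $F\subset[0,nq+5]\times[-2m,2m]$, and at least $2n(q-q_0)$ points of $F$ lie in $[0,nq)\times\{0,1\}$.
\item[\textup{(ii)}] $F+[0,1]^2$ is contractible.
\item[\textup{(iii)}] $F$ is spectral if and only if $B_0,\dots,B_r$ have a common spectrum.
\item[\textup{(iv)}] $F$ tiles $\Z^2$ if and only if $B_0,\dots,B_r$ have a common tiling complement.
\end{enumerate}
\end{theorem}

\subsection{A rectangle with two notches and several staircases}

For $0\le j\le r$, let $A_j\subset[0,n)\times[0,m)$ be the set of integer representatives of $B_j$. Add a second lift of $B_0$,
\[
 A_{r+1}=\bigl(A_0\setminus\{(0,0)\}\bigr)\cup\{(0,m)\}.
\]
No $A_j$ contains two points differing by $(0,1)$. For $A\subset\Z^2$ and $h\in\Z$, write
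\[
 A\row h=\{(c,2y+h):(c,y)\in A\},
\]
and let $h^*\in\{0,1\}$ have parity opposite to that of $h$.

Divide $\{0,\dots,q-1\}$ into consecutive intervals, called \emph{lanes}. Each lane $I$ carries a pattern $S_I\subset\Z^2$. A lane is \emph{solid} if its pattern is $A_0\row0\cup A_0\row1$. The first five lanes are as follows.
\begin{center}
\begin{tabular}{ccl}
\toprule
Lane&Width&Pattern\\
\midrule
$I_1$&4&$A_0\row0\cup(A_0+e_1)\row1$\\
$I_2$&2&$(A_0+e_1)\row0\cup A_0\row1$\\
$I_3$&4&solid\\
$I_4$&3&$A_0\row2\cup A_0\row1$\\
$I_5$&4&solid\\
\bottomrule
\end{tabular}
\end{center}
Then, for $j=1,\dots,r+1$ in turn, take $2m+1$ \emph{staircase lanes} with patterns
\[
 A_j\row h\cup A_0\row{h^*},\qquad h=-2m,-2m+1,\dots,0,
\]
followed by one solid lane. All these lanes have width $4$, except for the very last solid lane, which has width $q-q_0\ge4$. The widths add up to $q$. Define
\[
 F=\bigcup_I\ \bigcup_{(c,\rho)\in S_I}(cq+I)\times\{\rho\}.
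\]
We call the sets in this union \emph{bricks}, and $\rho$ the \emph{row} of the brick.

Each pattern has one part in even rows and one in odd rows. Thus, with $D=\operatorname{diag}(q,2)$ and $R=\{0,\dots,q-1\}\times\{0,1\}$,
\begin{equation}\label{eq:fibres}
 F=\bigsqcup_{t\in R}\bigl(t+DA^{(t)}\bigr),
\end{equation}
where each $A^{(t)}$ is a translate of one of $A_0,\dots,A_{r+1}$, and each of these occurs. In particular $|F|=2nq$. Property (i) follows from the definition, since the last lane contributes $2n(q-q_0)$ points of the rectangle.

Only the lanes $I_2$ and $I_4$ are narrower than $4$, and they are not adjacent. Inspection of these lanes shows that the runs of length less than $4$ are exactly
\begin{equation}\label{eq:keys}
 (nq+I_2)\times\{0\}\qquad\text{and}\qquad(cq+I_4)\times\{2\}\quad(0\le c<n),
\end{equation}
of lengths $2$ and $3$. It also shows that
\begin{equation}\label{eq:notches}
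 I_2\times\{0\}\qquad\text{and}\qquad(cq+I_4)\times\{0\}\quad(0\le c<n)
\end{equation}
are notches, of lengths $2$ and $3$.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}\textup{(ii)}]
Thicken each brick by $[0,1]^2$. Each interval $cq+I$ determines a closed vertical slab. The union of the bricks belonging to one slab is a disjoint union of closed rectangles, which we call \emph{blocks}. Blocks can meet only if they belong to adjacent slabs, so no three have a common point. By the nerve theorem for compact convex sets, $F+[0,1]^2$ is homotopy equivalent to the intersection graph of the blocks. We show that this graph is a tree.

The occupied slabs are consecutive, and each has a brick in row $0$ or row $1$. So each has exactly one block that meets the horizontal line at height $1$. These blocks form a path, which we call the \emph{spine}. Outside the staircase lanes there are no other blocks.

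In the staircase for $A_j$, each point $(c,y)\in A_j$ gives a \emph{chain} of bricks in consecutive slabs and in the consecutive rows $2y+h$. The chain passes through row $0$, because $0\le y\le m$. Two chain bricks in one slab are at least four rows apart. A chain brick in row $\rho$ shares its slab with a brick in row $\rho^*$. It therefore belongs to a spine block when $-1\le\rho\le2$, and is a block by itself otherwise.

A brick of the latter kind meets no brick in rows $0$ and $1$. The adjacent lanes are solid or belong to the same staircase, so it can meet only chain bricks. If the brick with parameters $(c,y,h)$ meets the one with parameters $(c,y',h\pm1)$, then $|2(y'-y)\pm1|\le1$. This gives $y'=y$, since $A_j$ has no two points differing by $(0,1)$. So the brick meets only its neighbours in its own chain.

The part of a chain in rows $\ge3$ is thus a path attached to the spine by one edge, unless it is empty. The same holds for the part in rows $\le-2$. The graph is a tree.
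\end{proof}

\subsection{Spectra and tilings}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}\textup{(iii)}]
Let $\Gamma$ be a common spectrum of the $B_j$, represented in $(\frac1n\Z\times\frac1m\Z)\cap[0,1)^2$. It is a spectrum of every $A^{(t)}$. Consider the $2nq$ frequencies $D^{-1}(\gamma+s)$, with $\gamma\in\Gamma$ and $s\in R$. By \eqref{eq:fibres}, the inner product on $F$ of two of the corresponding characters is
\[
 \sum_{t\in R}\ee\bigl(t\cdot D^{-1}(\gamma-\gamma'+s-s')\bigr)
 \sum_{a\in A^{(t)}}\ee\bigl(a\cdot(\gamma-\gamma')\bigr).
\]
If $\gamma\ne\gamma'$, every inner sum vanishes. If $\gamma=\gamma'$ and $s\ne s'$, the expression is $n$ times a nontrivial character sum over $\Z_q\times\Z_2$, and again vanishes. So $F$ is spectral.

Conversely, let $\Lambda\subset\T^2$ be a spectrum of $F$, translated so that $0\in\Lambda$. Give $\Lambda$ the uniform probability measure, and put $\chi_x(\lambda)=\ee(\lambda\cdot x)$ for $x\in\Z^2$. The functions $\chi_x$, $x\in F$, form an orthonormal basis of $L^2(\Lambda)$. By Parseval's identity,
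\[
 w(v)=|\langle\chi_v,\chi_0\rangle|^2
\]
satisfies \eqref{eq:weak}. Moreover, $\chi_y$ is a linear combination of those $\chi_x$ for which $x\in F$ and $w(y-x)>0$.

Put $\omega=\chi_{(q,0)}$ and $z=\chi_{(0,2)}$. Since $F$ contains a translate of $DA_j$,
\begin{equation}\label{eq:orth}
 \{\omega^cz^y:(c,y)\in A_j\}\ \text{ is orthonormal for }0\le j\le r+1.
\end{equation}
In particular $W=\operatorname{span}\{1,\omega,\dots,\omega^{n-1}\}$ has dimension $n$.

Apply Lemma~\ref{lem:notch} to the notches \eqref{eq:notches}, using the list \eqref{eq:keys}. If $y$ is the left end of the notch of length $2$, then $\chi_y$ is a multiple of $\chi_{y+(nq,0)}$. So $\omega^n$ is constant, and evaluation at $\lambda=0$ gives $\omega^n=1$. The notches of length $3$ give $\omega^c\in zW$ for $0\le c<n$. Comparing dimensions, we get $zW=W$. Hence every power of $z$ lies in $W$.

By \eqref{eq:orth} for $A_{r+1}$, the function $z^m\in W$ is orthogonal to $\omega,\dots,\omega^{n-1}$. It is therefore constant, and $z^m=1$. By \eqref{eq:orth} for $A_0$, the function $\omega$ takes each $n$th root of unity with probability $1/n$. Since $z$ is a polynomial in $\omega$, the pair $(\omega,z)$ takes exactly $n$ values, with equal probabilities. These values define $n$ characters of $G$, and \eqref{eq:orth} says that they form a spectrum of every $B_j$.
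\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}\textup{(iv)}]
The preimage $T\subset\Z^2$ of a common tiling complement of the $B_j$ is a tiling complement of every $A^{(t)}$. By \eqref{eq:fibres}, $DT$ is a tiling complement of $F$.

Conversely, let $T\ni0$ be a tiling complement of $F$, and put $T_0=\{t\in\Z^2:Dt\in T\}$. Every $A_j$ packs with $T_0$, because $F$ contains a translate of $DA_j$.

For $t\in T_0$, the function $w=\one_{T-Dt}$ satisfies \eqref{eq:weak}. Lemma~\ref{lem:notch}, applied to the notch of length $2$, gives $t-(n,0)\in T_0$. Applied to the notches of length $3$, it gives, for each $0\le c<n$, some $0\le c'<n$ with $t+(c-c',-1)\in T_0$. Thus $A_0+T_0$ is closed under subtraction of $(n,0)$ and of $(0,1)$. It contains $A_0$, so it contains the quadrant $\{(x,y):x<n,\ y\le0\}$.

Let $T_1$ be a pointwise limit of a subsequence of the sets $T_0+(k,k)$, $k\to\infty$. Then $T_1$ is a tiling complement of $A_0$, and every $A_j$ packs with $T_1$. In particular, each row of $T_1$ is a coset of $n\Z\times\{0\}$.

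The translates of $A_0\setminus\{0\}$ by $T_1$ cover $\Z^2\setminus T_1$. Since $A_{r+1}$ packs with $T_1$, it follows that $T_1+(0,m)\subseteq T_1$. Comparing rows gives equality. So $T_1$ is the preimage of an $m$-point set $C\subset G$. Every $B_j$ packs with $C$, and $|B_j||C|=|G|$. Hence $C$ is a common tiling complement.
\end{proof}

\subsection{Passage to the plane}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Apply Theorem~\ref{thm:transfer} to the two triples in Proposition~\ref{prop:seeds}. Here $n=m=12$, $r=2$ and $q_0=325$. By Proposition~\ref{prop:thick}, the first triple gives a contractible non-spectral tile, and the second gives a contractible spectral set that does not tile. Each consists of $24q$ unit squares, for any $q\ge329$.

Let $\Omega_-$ and $\Omega_+$ be their images under
\[
 (x,y)\longmapsto\Bigl(\frac{x}{12q}-\frac12,\ \frac y2-\frac12\Bigr).
\]
Invertible affine maps preserve tiling, spectrality and contractibility. Each unit square becomes a stack of $6q$ grid squares of side $1/(12q)$. By Theorem~\ref{thm:transfer}(i), the images lie in $[-1,1]\times[-13,13]$. They have area one and meet $Q$ in area at least $1-325/q$. Thus $|\Omega_\pm\triangle Q|\le650/q$, which is less than $\varepsilon$ for large $q$.
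\end{proof}

\section{Spectral sets between two squares}\label{sec:hold}

Call a measurable set $\Omega$ an \emph{$\varepsilon$-square} if $(1-\varepsilon)Q\subseteq\Omega\subseteq(1+\varepsilon)Q$. Write
\[
 \Phi(\xi)=\wh{\one_\Omega}(\xi)=\int_\Omega\ee(\xi\cdot x)\,dx.
\]
This function vanishes at the nonzero differences of any spectrum. For $Q$ itself it is
\[
 \Phi_0(\xi)=f(\xi_1)f(\xi_2),\qquad f(t)=\frac{\sin\pi t}{\pi t}.
\]
We use the two boxes
\[
 H=[0.9,1.1]\times[-0.6,0.6],\qquad V=[-0.6,0.6]\times[0.9,1.1].
\]
The zeros of $\Phi_0$ in $\pm H$ lie on the lines $\xi_1=\pm1$, and there its gradient is a nonzero multiple of $e_1$. The zeros in $\pm V$ lie on the lines $\xi_2=\pm1$, and there its gradient is a nonzero multiple of $e_2$.

\subsection{Every spectrum has a period}

We argue by compactness, using limits of spectra as in \cite{GL17}. Suppose that $\Omega_k$ is an $\varepsilon_k$-square and $\varepsilon_k\to0$. Then $\Phi_k\to\Phi_0$ uniformly, together with each derivative.

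Let $\Lambda_k\ni0$ be a spectrum of $\Omega_k$. Since $\Phi_0$ has no zeros in $[-0.9,0.9]^2$, distinct points of $\Lambda_k$ are more than $0.9$ apart in the maximum norm when $k$ is large. A subsequence therefore converges locally to a set $\Lambda_\infty\ni0$, whose exponentials are orthogonal on $Q$.

This limit is a spectrum of $Q$. Indeed, if $\varphi$ is smooth and compactly supported in the interior of $Q$, then for large $k$
\[
 \sum_{\lambda\in\Lambda_k}\Bigl|\int\varphi(x)\ee(-\lambda\cdot x)\,dx\Bigr|^2=|\Omega_k|\,\|\varphi\|_2^2.
\]
The identity passes to the limit by separation and rapid decay, and such $\varphi$ are dense in $L^2(Q)$.

\begin{lemma}\label{lem:parallelogram}
Let $\varepsilon$ be sufficiently small, let $\Lambda$ be a spectrum of an $\varepsilon$-square, and let $\lambda\in\Lambda$.
\begin{enumerate}
\item[\textup{(i)}] Each of the four boxes $\lambda\pm H$, $\lambda\pm V$ meets $\Lambda$.
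\item[\textup{(ii)}] If $u\in H\cup(-H)$, $s\in V\cup(-V)$ and $\lambda+u,\lambda+s\in\Lambda$, then $\lambda+u+s\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an assertion fails along a sequence as above, with $\lambda=0$. By Proposition~\ref{prop:JP}, $\Lambda_\infty$ meets the interior of each of the four boxes. This proves (i).

For (ii), we may assume that $u_k\to u$ and $s_k\to s$. By symmetry, we may also assume that $\Lambda_\infty$ has the form displayed in Proposition~\ref{prop:JP}. Then $s=\pm e_2$ is a period of $\Lambda_\infty$, so $u+s\in\Lambda_\infty$. Hence there are $\eta_k\to0$ with $u_k+s_k+\eta_k\in\Lambda_k$, and $\eta_k\ne0$ by assumption. Orthogonality gives
\[
 \Phi_k(u_k)=\Phi_k(u_k+\eta_k)=0,\qquad\Phi_k(s_k)=\Phi_k(s_k+\eta_k)=0.
\]
A limit point of $\eta_k/|\eta_k|$ is therefore a unit vector orthogonal to both $\nabla\Phi_0(u)$ and $\nabla\Phi_0(s)$. This is impossible.
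\end{proof}

\begin{lemma}\label{lem:steps}
Given $\delta>0$, the following holds for every $\varepsilon$-square when $\varepsilon$ is sufficiently small. Let $u,u'\in H$ and $s,s'\in V$ be zeros of $\Phi$, and suppose that $\Phi$ also vanishes on $\{u,u'\}+\{s,s'\}$. If $s\ne s'$, then $u=u'$ and $|u-e_1|<\delta$. If $u\ne u'$, then $s=s'$ and $|s-e_2|<\delta$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first assertion. Take a sequence of such configurations with $\varepsilon_k\to0$ and $s_k\ne s_k'$. After passing to a subsequence,
\[
 u_k\to(1,y),\quad u_k'\to(1,y'),\quad s_k\to(x,1),\quad s_k'\to(x',1),
\]
and the unit vectors in the directions $s_k'-s_k$ converge. Their limit is $\pm e_1$. This is clear if $x\ne x'$, and if $x=x'$ the limit is orthogonal to $\nabla\Phi_0(x,1)$.

Pass to the limit in $\Phi_k(u_k+s_k)=\Phi_k(u_k+s_k')=0$ and in the corresponding difference quotient. We obtain
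\[
 f(1+x)f(1+y)=f(1+x')f(1+y)=0
\]
and
\[
 f(1+y)\int_0^1f'\bigl(1+x+t(x'-x)\bigr)\,dt=0.
\]
The only zero of $f$ in $[0.4,1.6]$ is $1$. If $y\ne0$, these equations give $x=x'=0$ and then $f'(1)=0$, whereas $f'(1)=-1$. So $y=0$, and likewise $y'=0$. In particular $u_k\to e_1$.

Suppose in addition that $u_k\ne u_k'$ along a subsequence. By symmetry $x=x'=0$, and we may assume that the directions of $u_k'-u_k$ tend to $\pm e_2$. Divide the identity
\[
 \Phi_k(u_k'+s_k')-\Phi_k(u_k'+s_k)-\Phi_k(u_k+s_k')+\Phi_k(u_k+s_k)=0
\]
by $|u_k'-u_k|\,|s_k'-s_k|$. In the limit we get $\partial_1\partial_2\Phi_0(1,1)=0$. But this derivative equals $f'(1)^2=1$.
\end{proof}

\begin{proposition}\label{prop:period}
Given $\delta>0$, let $\varepsilon$ be sufficiently small, and let $\Lambda\ni0$ be a spectrum of an $\varepsilon$-square. Then either $\Lambda$ is a lattice or, up to interchanging the coordinates,
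\[
 \Lambda=\{a_j:j\in\Z\}+\Z s,\qquad a_0=0,\quad a_{j+1}-a_j\in H,\quad|s-e_2|<\delta.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:parallelogram}(i), there are two-sided sequences $(a_j)$ and $(b_i)$ in $\Lambda$ with $a_0=b_0=0$ and
\[
 u_j:=a_{j+1}-a_j\in H,\qquad s_i:=b_{i+1}-b_i\in V.
\]
Part (ii) and induction on $|i|+|j|$ give $a_j+b_i\in\Lambda$ for all $i,j$.

The polygonal lines through the two sequences are graphs $\{(x,g(x))\}$ and $\{(h(y),y)\}$ of $\frac23$-Lipschitz functions on $\R$. By the contraction principle, every point of $\R^2$ can be written as $(x,g(x))+(h(y),y)$. It therefore lies within $(1.1+0.6)/2=0.85$ of some $a_j+b_i$ in the maximum norm. Distinct points of $\Lambda$ are more than $0.9$ apart, so
\[
 \Lambda=\{a_j+b_i:i,j\in\Z\}.
\]
All the vectors $u_j$, $s_i$ and $u_j+s_i$ are nonzero differences of points of $\Lambda$, hence zeros of $\Phi$. If both sequences $(u_j)$ and $(s_i)$ are constant, then $\Lambda$ is a lattice. Otherwise Lemma~\ref{lem:steps} gives the stated form.
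\end{proof}

\subsection{Passage to a lattice tiling}

\begin{proof}[Proof of Theorem~\ref{thm:hold}]
If $\Omega$ is a tile, it tiles by a lattice, by Proposition~\ref{prop:KL} after rescaling. A lattice tile is spectral \cite{F74}. It remains to show that a spectral $\varepsilon_0$-square tiles by a lattice.

Apply Proposition~\ref{prop:period} with a small $\delta$. If the spectrum is a lattice, we are done by \cite{F74}. Otherwise let $M$ be the linear map with $Me_1=e_1$ and $Ms=e_2$, and replace $(\Omega,\Lambda)$ by $((M^{\mathsf T})^{-1}\Omega,M\Lambda)$. Now
\[
 \Lambda=\{a_j:j\in\Z\}+\Z e_2.
\]
If $\delta$ and $\varepsilon_0$ are small enough, the first coordinates of the vectors $a_{j+1}-a_j$ lie in $[0.8,1.2]$, and $\Omega$ is an $\eta$-square with $\eta$ as small as we wish.

Let $E_y=\{x:(x,y)\in\Omega\}$. For $v\in\R^2$, the numbers $\Phi(v+le_2)$, $l\in\Z$, are the Fourier coefficients of the $1$-periodization of $y\mapsto\ee(v_2y)\wh{\one_{E_y}}(v_1)$. They all vanish if and only if
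\begin{equation}\label{eq:slices}
 \wh{\one_{E_y}}(v_1)+\ee(-v_2)\,\wh{\one_{E_{y-1}}}(v_1)=0
 \qquad\text{for almost every }y\in[0,1).
\end{equation}
Thus \eqref{eq:slices} holds for all $v=a_j-a_{j'}$ with $j\ne j'$.

For $0<y<\frac14$, the set $E_{y-1}$ is empty, and $E_y$ lies between the centred intervals of lengths $1-\eta$ and $1+\eta$. Since $f'<0$ on $[0.8,1.2]$, the real part of $\wh{\one_{E_y}}$ is strictly decreasing there when $\eta$ is small. So $\wh{\one_{E_y}}$ has at most one zero in that interval; compare the one-dimensional argument in \cite{KL04}. It follows that all the steps $a_{j+1}-a_j$ have the same first coordinate $c$. Write $a_j=(jc,\theta_j)$, and let
\[
 K=\{k\in\Z:\ \theta_{j+k}-\theta_j\bmod1\text{ is independent of }j\}.
\]
This is a subgroup of $\Z$, and $k\mapsto\theta_{j+k}-\theta_j$ is a homomorphism from $K$ to $\R/\Z$. Choose $\theta\in\R$ so that this homomorphism is $k\mapsto k\theta$.

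We claim that \eqref{eq:slices} holds for $v=(kc,k\theta)$ whenever $k\ne0$. For $k\in K$ this follows from the choice of $\theta$. For $k\notin K$, equation \eqref{eq:slices} holds with $v_1=kc$ and two different values of $\ee(-v_2)$. Both Fourier transforms in it then vanish for almost every $y$, and the claim follows again.

We also have $\Phi(le_2)=0$ for every integer $l\ne0$. Hence $\Phi$ vanishes at all nonzero points of the lattice
\[
 L=\Z(c,\theta)+\Z e_2.
\]
The periodization of $\one_\Omega$ by the dual lattice $L^*$ is therefore constant almost everywhere, with value $c|\Omega|$. This value is a positive integer, and it is at most $1.2(1+\eta)^2<2$. So it equals one, and $\Omega$ tiles by $L^*$.
\end{proof}

\end{document}
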